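\documentclass[aps,reprint,pre,longbibliography]{revtex4-2}
\usepackage{times,amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pa}[1]{\overline{\textstyle #1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title{Exact renormalized solution and many-body energy spectrum for the vortex-pair cascade in two-dimensional quantum turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cascade formed by injecting vortex pairs of separation $R$ into a superfluid film at a rate $\alpha$ has been described by a Fokker-Planck equation with Kosterlitz-Thouless renormalization. It was solved only in limiting cases, and was reported to have a $k^{-3}$ energy spectrum. We find an exact first integral of the coupled steady equations at all injection rates. It gives the superfluid density in closed form, with a universal jump to zero at a critical rate $\alpha_c\propto R^{-4}$. The spectrum of the cascade is $k^{-1}$, not $k^{-3}$. We then prove this without the pair approximation, for the many-body Langevin dynamics with advection, friction, noise and annihilation, provided the mean energy change in an annihilation is bounded above. Up to logarithms, the $k^{-1}$ law extends from $\max(R^{-1},\alpha^{1/4})$ to the inverse core size. For $\alpha R^4\gg1$ the vortex density scales as $\alpha^{1/2}$ and the mean flow speed at most as $\alpha^{1/4}$, again up to logarithms. Both are far below the values implied by the pair theory.
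\end{abstract}

\maketitle

\subsubsection{Introduction}
Much of what is known about turbulence is expressed through cascades, in which a conserved quantity passes from scale to scale at a fixed rate. A classical 2D fluid sends energy to large scales with a $k^{-5/3}$ spectrum and enstrophy to small scales with a $k^{-3}$ spectrum \cite{kraichnan,ecke}. These exponents rest mainly on dimensional arguments, experiments and simulations, so a cascade whose spectrum can be derived from its dynamics is of particular interest.

In 2D superfluids, simulations have found both an inverse energy cascade \cite{reeves13,helbig} and a decaying enstrophy cascade \cite{reeves17}; Ref.~\cite{review} is a recent review. An analytic theory of the forced enstrophy cascade was developed by Forrester, Chu and Williams (FCW) \cite{fcw}, building on Refs.~\cite{chu,fw}, and was later applied to temperature quenches \cite{williams}.

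The system in that theory is a film in contact with a cold thermal bath. Vortex-antivortex pairs are injected with a large separation, shrink under friction, and annihilate at the core size. Each pair is treated as a separate diffusing object, screened by the smaller ones. FCW obtained the steady pair distribution analytically when screening is negligible, and with a step-function approximation when it is strong. From these solutions they inferred a $k^{-3}$ spectrum, linear in the injection rate.

In this paper we first integrate the renormalized equations at arbitrary injection rate. We next show that their spectrum is $k^{-1}$, and identify the origin of the $k^{-3}$ expression. That leaves open whether correlations between pairs, or advection, could restore the classical law. Our main results answer this with rigorous bounds on the full many-body steady state. Previous rigorous work on diffusing signed Coulomb charges concerns well-posedness, collisions and mean-field limits \cite{meurs,tardy}, and we know of no earlier bounds on the spectrum of the forced system.

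\subsubsection{Theory}
Lengths are measured in units of the core diameter $a_0$, and times in units of $\tau_0=a_0^2/2D$, with $D$ the vortex diffusion coefficient. The density $\Gamma$ of pairs of separation $r\ge1$ and the stiffness $K=\hbar^2\sigma_s/m^2k_BT$, with $\sigma_s$ the areal superfluid density, obey \cite{ahns,kosterlitz,fcw}
\begin{align}
\frac{\partial\Gamma}{\partial t}&=\frac1r\frac{\partial}{\partial r}\Big(r\frac{\partial\Gamma}{\partial r}+2\pi K\Gamma\Big)+\alpha\,\frac{\delta(r-R)}{2\pi r},\label{fp}\\
\frac{dK}{dr}&=-4\pi^3r^3K^2\Gamma .\label{kt}
\end{align}
Here $\alpha$ is the number of pairs injected per unit area and time. At the core $K(1)=K_0$ and $\Gamma(1)=y_0^2$, where $y_0$ is the thermal fugacity; $y_0=0$ is an absorbing boundary. In a steady state with no flux from infinity,
\begin{equation}
r\Gamma'+2\pi K\Gamma=\frac{\alpha}{2\pi}\,\Theta(R-r).\label{flux}
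\end{equation}
The solutions of Refs.~\cite{fcw,fw} set the left side equal to $\alpha$, so their $\alpha$ corresponds to our $\alpha/2\pi$.

Let $X=2/\pi K$ and $f(X)=X-1-\ln X$. The function $f$ is nonnegative and vanishes only at $X=1$. Equations (\ref{kt}) and (\ref{flux}) give
\begin{align*}
\frac{df}{dr}&=8\pi^2r^3\Gamma\,(1-X^{-1}),\\
\frac{d(r^4\Gamma)}{dr}&=4r^3\Gamma\,(1-X^{-1})+\frac{\alpha r^3}{2\pi}\Theta(R-r).
\end{align*}
The nonlinear terms cancel in the combination $I=f-2\pi^2r^4\Gamma$, and therefore
\begin{equation}
I(r)=I_0-\frac{\pi\alpha}{4}\left[\min(r,R)^4-1\right],\label{inv}
\end{equation}
where $I_0=f(X_0)-2\pi^2y_0^2$ and $X_0=2/\pi K_0$. At $\alpha=0$ this is the familiar invariant of the equilibrium flow \cite{kosterlitz}. Injection shifts it by an amount independent of temperature and screening. The steady problem reduces to
\begin{equation}
r\frac{dX}{dr}=4[f(X)-I(r)],\qquad \Gamma=\frac{f(X)-I(r)}{2\pi^2r^4}.\label{ode}
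\end{equation}
Equation (\ref{flux}) keeps $\Gamma$ positive for $r>1$, so $X$ increases. Since $f$ grows only linearly, the solution is unique and regular at every finite $r$, for all $\alpha$ and $T$.

Below the equilibrium transition $X_0<1$ and $I_0>0$. For $r\ge R$ the invariant has the constant value $I_R=I_0(1-\alpha/\alpha_c)$, where
\begin{equation}
\alpha_c=\frac{4I_0}{\pi(R^4-1)}.\label{ac}
\end{equation}
If $\alpha\le\alpha_c$, then $f(X)>I(r)\ge0$ for all $r>1$, so $X$ cannot reach 1. It tends to the smaller root of $f(X)=I_R$. The macroscopic stiffness is thus
\begin{equation}
K_\infty=-\frac{2}{\pi\,W_0(-e^{-1-I_R})},\label{Kinf}
\end{equation}
with $W_0$ the principal Lambert function. If $\alpha>\alpha_c$, then $rX'\ge4|I_R|$ for $r>R$, and $K_\infty=0$.

Injection therefore drives a sharp transition. Just below it $K_\infty\simeq(2/\pi)(1+\sqrt{2I_R})$, which ends at the Nelson-Kosterlitz value $2/\pi$ \cite{nelson}, however cold the bath. Just above it, integrating Eq.~(\ref{ode}) through $X=1$ with $f\simeq(X-1)^2/2$ gives a screening length $\xi$ with $\ln(\xi/R)\simeq\pi/\sqrt{8|I_R|}$.

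At $T=0.1\,T_{KT}$, where $K_0=7.479$ \cite{williams} and $y_0\simeq0$, we have $I_0=1.55$. For $R=400$ this gives $\alpha_c/2\pi=1.2\times10^{-11}$, consistent with the loss of superfluidity found numerically above about $10^{-11}$ \cite{fw}.

\subsubsection{Energy spectrum}
For vortices of circulation $\kappa q_j$, $q_j=\pm1$, in an area $A$, the kinetic energy spectrum per unit mass at $k\ll1$ is \cite{novikov,bradley}
\begin{equation}
E(k)=\frac{\kappa^2S(k)}{4\pi k},\quad S=\frac1A\Big\langle\Big|\sum_jq_je^{i\mathbf{k}\cdot\bx_j}\Big|^2\Big\rangle,\label{spec}
\end{equation}
averaged over the direction of $\mathbf{k}$. One pair contributes $|1-e^{i\mathbf{k}\cdot\mathbf{r}}|^2$, so for independently placed pairs
\begin{equation}
E(k)=\frac{\kappa^2}{2\pi k}\int\Gamma(r)\,[1-J_0(kr)]\,2\pi r\,dr.\label{pairspec}
\end{equation}

The FCW spectrum is Eq.~(\ref{pairspec}) with $1-J_0$ replaced by $J_0$. It is the interference term alone, with its sign reversed. For constant $\Gamma$ on $r<R$ that term is proportional to $k^{-3}\times kRJ_1(kR)$. The second factor oscillates about zero and cannot be treated as an amplitude. The complete result is
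\[
S(k)=n\left[1-\frac{2J_1(kR)}{kR}\right],
\]
where $n=2\int\Gamma\,2\pi r\,dr$ is the vortex density. The $k^{-1}$ self-energy term is well known \cite{novikov,bradley}, and its omission has been criticized before in a 3D problem \cite{hanninen}.

For weak injection, take $K=K_0>1/\pi$ and $y_0=0$. Multiplying Eq.~(\ref{fp}) by $2\pi r(r^2-1)$ and integrating gives $n=\alpha(R^2-1)/[2(\pi K_0-1)]$. Throughout the cascade range $R^{-1}\ll k\ll1$, then,
\begin{equation}
E(k)\simeq\frac{\kappa^2\alpha R^2}{8\pi(\pi K_0-1)}\;k^{-1}.\label{km1}
\end{equation}

\subsubsection{Many-body dynamics of the cascade}
We now abandon the assumption that vortices stay in pairs. The film is a periodic square of side $L\ge10R$ and area $A$. Let $\phi_r$ be the uniform probability density on a disk of diameter $r$, and let $\rho_r=\phi_r*\phi_r$. Let $V_r$ be the zero-mean solution of $\nabla^2V_r=-2\pi(\rho_r-1/A)$. Then $V=V_1$ is the logarithmic interaction of vortices with uniform cores. The field
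\[
\be(\bx)=-\sum_jq_j\nabla V(\bx-\bx_j)
\]
gives the core-averaged superflow $(\kappa/2\pi)\,\hat z\times\be$.

With $\be_i=\be(\bx_i)$, the $N$ vortices follow the Langevin equations \cite{ahns}
\begin{equation}
d\bx_i=\bb_i\,dt+d\mathbf{B}_i,\quad \bb_i=\pi K_0(q_i\be_i+\lambda\,\hat z\times\be_i).\label{lang}
\end{equation}
The $\mathbf{B}_i$ are independent standard Brownian motions, and $\lambda$ is the ratio of advection to friction. Pairs of separation $R$ arrive as a Poisson process of rate $\alpha A$, with uniformly random position and orientation. Any two opposite vortices within unit distance are removed, the closest first. Thermal pair creation is neglected, and $\sum q_i=0$. For a lone pair in the plane this reproduces Eq.~(\ref{fp}) with $K=K_0$.

The kinetic energy is proportional to $H=\frac12\sum_{i,j}q_iq_jV(\bx_{ij})\ge0$, where $\bx_{ij}=\bx_i-\bx_j$. Let $w$ be the steady-state mean change of $H$ in an annihilation, and define
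\[
\Lambda=\ln R+\max(w,0),\quad \ell=\alpha^{-1/4},\quad r_*=\min(R,\ell).
\]
We take $r_*\ge8$. The bounds below hold whatever the value of $w$. They are useful when $\Lambda\sim\ln R$, which is the one physical input that we do not prove.

This input is mild. For a lone pair $w<0$. In general, since $V\le V(0)$, removing a pair raises $H$ by at most the largest field of the other vortices on the segment joining the pair. Thus $w$ is at most a mean ambient speed in units of $\hbar/ma_0$, which is of the order of the Landau critical velocity. An incompressible vortex model already presupposes speeds below this.

We write $a\lesssim b$ for $a\le Cb$, with $C$ depending on $K_0$ and $\lambda$ but not on $\alpha$, $R$ or $L$. Brackets denote steady averages, and $\pa{Y}=\av{Y}/A$. To average the spectrum over a band, fix a bounded real function $\psi$ supported in the unit disk with $\int\psi^2=1$, and put
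\[
S_\psi(k)=k^2\Big\langle\Big[\sum_jq_j\psi(k\bx_j)\Big]^2\Big\rangle .
\]
By Parseval's theorem this is the average of $S(\mathbf{p})$ with weights $|\hat\psi(\mathbf{p}/k)|^2/k^2A$, which sum to one. A smooth oscillating $\psi$ concentrates them at $p\sim k$.

The first main result is that, at every injection rate and for $R^{-1}\le k\le1$,
\begin{equation}
n\gtrsim\frac{\alpha r_*^2}{\Lambda},\qquad
\left|\frac{S_\psi(k)}{n}-1\right|\lesssim\frac{\Lambda^4}{(kr_*)^2},\label{main1}
\end{equation}
where the second constant also depends on $\psi$. The band-averaged spectrum is therefore $\kappa^2n/4\pi k$ for $\Lambda^2/r_*\ll k\ll1$. When $\alpha\le\alpha_c$ we have $r_*\gtrsim R$, so this covers the whole cascade range apart from a logarithmic factor. The proof uses the stationarity of three observables.

\emph{Energy balance.} Between jumps, It\^o's formula gives $H$ the drift
\begin{equation}
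-\pi K_0\sum_i|\be_i|^2-\pi\sum_{i\ne j}\rho_1(\bx_{ij})-\frac{\pi N}{A}.\label{drift}
\end{equation}
Advection drops out because it is perpendicular to $\nabla_iH=-q_i\be_i$. The second sum has no signs because $\rho_1$ vanishes beyond unit distance, and only like vortices survive at shorter distances.

Equation (\ref{drift}) first shows that a steady state exists. In this paragraph constants may depend on all parameters. An annihilation raises $H$ by at most a multiple of $N$. For large $C$, the function $\mathcal V=H+CN^2$ therefore never rises in an annihilation, and it is comparable to $N^2$. Its drift is at most $-cN^2+C'N$, its quadratic variation rate is $O(N^3)$, and an injection changes it by $O(N+1)$. For each integer $\nu\ge1$, the mean rate of change of $\mathcal V^\nu$ is then at most $-c_\nu\mathcal V^\nu+C_\nu$. This is the Foster-Lyapunov condition \cite{meyn}: all moments of $N$ stay bounded, and states of bounded $N$ recur in finite mean time. In those states the drifts are bounded, so the noise empties the film in unit time with probability bounded below. The empty film is thus a renewal state with finite mean return time. The steady state exists and is unique, and hence it is homogeneous.

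In this state annihilations occur at the rate $\alpha A$. A randomly placed pair has zero mean interaction with the existing vortices, so an injection adds on average only its own energy, which is $\lesssim\ln R$. Let $c_i$ count the other vortices closer than $1/2$ to vortex $i$. Since $\rho_1$ is bounded below at such distances, stationarity of $H$ gives
\begin{equation}
\pa{\sum_i\left(|\be_i|^2+|\bb_i|^2+c_i\right)}\lesssim\alpha\Lambda.\label{energy}
\end{equation}

\emph{Nearest neighbors.} Let $d_i$ be the distance from vortex $i$ to its nearest neighbor. Define $z_i=c_i+d_i^{-2}\mathbf 1_{\{1/2\le d_i<2R\}}$ and $Z=\sum z_i$. We bound $Z$ by an argument related to many-particle Hardy inequalities \cite{hardy}. Let $\chi(r)=0$ for $r\ge2R$, and
\[
\chi'(r)=\begin{cases}4r\ln(4R),&r\le1/2,\\ r^{-1}\ln(2R/r),&1/2\le r\le2R.\end{cases}
\]
Then $\chi$ is nondecreasing and $-\Lambda^2\lesssim\chi\le0$. Its Laplacian is $8\ln(4R)$ in the first range and $-r^{-2}$ in the second.

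Consider $G=\sum_i\chi(d_i)$. Each term is the minimum over $j$ of $\chi(|\bx_{ij}|)$, so changes of nearest neighbor add only nonpositive local-time terms to It\^o's formula. Diffusion therefore contributes at most $-Z+C\Lambda\sum c_i$ to the rate of change of $G$.

A point in the plane is the nearest neighbor of at most six others, and $\sum\chi'(d_i)^2\lesssim\Lambda^2Z$. By Cauchy-Schwarz the drifts contribute at most $C\Lambda Z^{1/2}(\sum|\bb_i|^2)^{1/2}$. Injection cannot raise $G$. An annihilation affects at most fourteen terms, and so raises $G$ by $\lesssim\Lambda^2$. Stationarity and Eq.~(\ref{energy}) give
\[
\pa{Z}\lesssim\alpha\Lambda^2+\Lambda\,(\pa{Z}\,\alpha\Lambda)^{1/2},
\]
and hence $\pa{Z}\lesssim\alpha\Lambda^3$.

Now take a disk of radius $r$, with $1\le r\le R$, containing $N_r\ge2$ vortices. Each of them has $d_i<2r$. The disks of radius $d_i/2$ centered on these vortices are disjoint, so $\sum d_i^2\le16r^2$. By Cauchy-Schwarz, the squared number with $d_i\ge1/2$ is at most $16r^2\sum z_i$.

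For the rest, cover the disk by $O(r^2)$ cells of diameter below $1/2$. If a cell holds $\mu$ of them, each has $c_i\ge\mu/2$, so $\mu^2\le2\sum_{\rm cell}c_i$. Cauchy-Schwarz over cells shows that their squared number is also $\lesssim r^2\sum z_i$. Averaging, we obtain
\begin{equation}
\av{N_r(N_r-1)}\lesssim\alpha\Lambda^3r^4,\qquad1\le r\le R.\label{pairs}
\end{equation}
Thus the flat distribution $\Gamma\sim\alpha$ of the pair theory survives as an upper bound on the two-body density of the interacting system.

\emph{Isolated vortices.} Put $\delta=r_*/4$ and $\theta(\bx)=4(1+|\bx|^2/\delta^2)^{-2}$, summed over periodic images. Define
\begin{gather*}
s(\bx)=\sum_j\theta(\bx-\bx_j),\qquad s_i=\sum_{j\ne i}\theta(\bx_{ij}),\\
h_i=[\max(1-s_i,0)]^3 .
\end{gather*}
Call vortex $i$ isolated if $s_i<1$, and let $\sum'$ run over isolated vortices. These have $d_i>\delta$. Their density is therefore $\lesssim\delta^{-2}$, and $\sum_i'\theta(\bx_i-\by)\lesssim1$ for every $\by$.

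Since $\delta|\nabla\theta|+\delta^2|\nabla\nabla\theta|\lesssim\theta$, we have
\begin{equation}
\sum_j|\nabla_jh_i|\lesssim\delta^{-1},\qquad\sum_j|\nabla_j^2h_i|\lesssim\delta^{-2}.\label{hder}
\end{equation}
For isolated $i$, the drift term $\dot h_i=\sum_j\bb_j\cdot\nabla_jh_i$ obeys $\delta^2\dot h_i^2\lesssim|\bb_i|^2+\sum_{j\ne i}\theta(\bx_{ij})|\bb_j|^2$. Summing over $i$ gives
\begin{equation}
\pa{\sum_i'\dot h_i^{\,2}}\lesssim\alpha\Lambda\delta^{-2}.\label{hdot}
\end{equation}

Consider the balance of $\sum h_i$. A vortex injected where $s\le1/2$ has $h\ge1/64$, because its partner adds less than $1/4$ to $s$. This happens with probability at least $1-2\av{s}=1-8\pi\delta^2n$. Injection lowers each existing $h_i$ at a mean rate $\lesssim\alpha\delta^2$. Annihilation removes only vortices with $h=0$, and cannot lower the remaining $h_i$. With Eqs.~(\ref{hder}) and (\ref{hdot}), stationarity requires
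\[
\alpha\lesssim n(\alpha\delta^2+\delta^{-2})+\delta^{-1}(n\alpha\Lambda)^{1/2}.
\]
As $\alpha\delta^4\le1$, this proves the first part of Eq.~(\ref{main1}).

The diagonal terms of $S_\psi$ sum to exactly $n$. Equation (\ref{pairs}) with $r=1/k$ bounds the others, giving
\begin{equation}
|S_\psi(k)-n|\lesssim\alpha\Lambda^3k^{-2}.\label{corr}
\end{equation}
Division by the lower bound on $n$ completes the proof. Any $k^{-3}$ term in $E(k)$ is thus a vanishing correction in the range $\Lambda^2/r_*\ll k\ll1$.

\subsubsection{Strong injection}
When $R\gg\ell$, the wavenumbers $R^{-1}<k<\ell^{-1}$ are not covered by the $k^{-1}$ law above. Here the pairs overlap, and the pair theory predicts $n\gtrsim\alpha R^2$, as follows from Eq.~(\ref{flux}) and $K\le K_0$. A spectrum $\kappa^2\alpha k^{-3}$ would imply a field of order $\alpha^{1/2}R=R/\ell^2$. The second main result is that, for all $R\ge\ell$,
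\begin{equation}
\Lambda^{-1}\lesssim n\ell^2\lesssim\Lambda^{3/2},\qquad \av{|\be|}\lesssim\frac{\Lambda^3\ln L}{\ell}.\label{main2}
\end{equation}
Up to logarithms, the density has the value $\alpha^{1/2}$ suggested by two-body recombination. The mean speed is no greater than that due to one vortex at the distance $\ell$, however large $R$ is made.

Now $\delta=\ell/4$, so $\alpha=(4\delta)^{-4}$. Equation (\ref{pairs}) gives $\av{N_\delta^2}\lesssim\Lambda^3$. Together with Eq.~(\ref{main1}), this proves the density bounds. The idea for the speed is that new vortices sample the flow at random points, so a fast flow would dissipate more energy than Eq.~(\ref{energy}) allows.

We work with the smoothed field $\bU(\bx)=-\sum_jq_j\nabla V_\delta(\bx-\bx_j)$. Its kernel satisfies $|\nabla V_\delta|\lesssim\delta^{-1}$ and $|\nabla\nabla V_\delta|\lesssim(\delta+|\bx|)^{-2}$. The difference $\nabla V-\nabla V_\delta$ vanishes for $|\bx|\ge\delta$ by Newton's theorem, and is $\lesssim(1+|\bx|)^{-1}$ otherwise. Hence $\bU(\bx_i)=\be_i$ for isolated vortices, and $\av{|\be-\bU|}\lesssim n\delta\lesssim\Lambda^{3/2}/\delta$. It suffices to bound $\av{|\bU|}$.

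We can write $\bU=\phi_\delta*\bU'$, where $\bU'$ is curl free and its divergence is $\lesssim N_\delta/\delta^2$ in magnitude. Parseval's theorem gives $\av{|\nabla\bU'|^2}\lesssim\Lambda^3\delta^{-4}$. Let $g(\bx)$ be the maximum of $|\nabla\bU|$ within distance $\delta$ of $\bx$. Then $g^2$ is bounded by a constant times the average of $|\nabla\bU'|^2$ within distance $2\delta$, so $\av{g^2}\lesssim\Lambda^3\delta^{-4}$. Each value of $|\nabla\bU|$ is at most the average of $g$ over the surrounding disk of radius $\delta$. For any fixed shift $\ba$ this gives
\begin{align}
\pa{\sum_j|\nabla\bU(\bx_j+\ba)|}&\lesssim\delta^{-2}\av{N_\delta^2}^{1/2}\av{g^2}^{1/2}\lesssim\Lambda^3\delta^{-4},\label{g1}\\
\pa{\sum_i'|\nabla\bU(\bx_i)|^2}&\lesssim\delta^{-2}\av{g^2}\lesssim\Lambda^3\delta^{-6}.\label{g2}
\end{align}

\emph{Crowded points.} By Eq.~(\ref{pairs}), the number per unit area of vortex pairs closer than $r$ is $\lesssim\alpha\Lambda^3r^2$. Summing over dyadic shells gives $\pa{\sum_j|\bU(\bx_j)-\be_j|}\lesssim\alpha\Lambda^3\delta$. Also $\pa{\sum_j|\be_j|}\lesssim(n\alpha\Lambda)^{1/2}\lesssim\Lambda^{5/4}\delta^{-3}$. Integrating Eq.~(\ref{g1}) along $\ba$, we find
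\[
\pa{\sum_j|\bU(\bx_j+\ba)|}\lesssim\Lambda^3\delta^{-3}(1+|\ba|/\delta).
\]
Multiplying by $4(1+|\ba|^2/\delta^2)^{-2}$ and integrating over the plane yields $\av{s|\bU|}\lesssim\Lambda^3/\delta$. Therefore
\begin{equation}
\av{|\bU|\,\mathbf 1_{\{s>1/2\}}}\lesssim\Lambda^3/\delta.\label{crowd}
\end{equation}

\emph{Uncrowded points.} We use the stationarity of
\[
\Phi=\sum_ih_iF_i,\qquad F_i=\left(\delta^{-2}+|\bU(\bx_i)|^2\right)^{1/2}.
\]
As a function of $\bU$, $F$ is convex and has gradient at most one. Adding a field of size $O(\delta^{-1})$ changes it by a bounded factor. Newly injected vortices therefore raise $\Phi$ at a rate per unit area $\gtrsim\alpha\av{|\bU|\mathbf 1_{\{s\le1/2\}}}$.

Several other terms are nonnegative or zero, and can be dropped. The second-order It\^o term of $F_i$ is nonnegative by convexity. For an isolated vortex, $\bU(\bx_i)$ is harmonic in every vortex coordinate, so diffusion gives it no drift. The field of an injected pair has zero mean, so at fixed $h_i$ it raises $F_i$ on average. Annihilation cannot lower the $h_i$ of a surviving vortex, and removes only terms equal to zero. Three kinds of loss remain.

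(i) Motion and injection lower $h_i$. Equation (\ref{energy}) gives $\pa{\sum'F_i^2}\lesssim\Lambda\delta^{-4}$. By Eqs.~(\ref{hder}) and (\ref{hdot}) and Cauchy-Schwarz, this loss is bounded by
\[
\pa{\sum_i'F_i\left(|\dot h_i|+\delta^{-2}+\alpha\delta^2\right)}\lesssim\Lambda\delta^{-5}.
\]

(ii) The drift of vortex $i$ changes $F_i$, and there is an It\^o cross term between $h_i$ and $F_i$. By Eqs.~(\ref{energy}), (\ref{hder}) and (\ref{g2}), these are bounded by
\[
\pa{\sum_i'\left(|\nabla\bU(\bx_i)|+\delta^{-2}\right)\left(|\bb_i|+\delta^{-1}\right)}\lesssim\Lambda^2\delta^{-5}.
\]

(iii) The drift and annihilation of other vortices change $F_i$. Isolated vortices are at least $\delta$ apart, so $\sum_i'(\delta+|\bx_i-\by|)^{-2}\lesssim\delta^{-2}\ln L$ for every $\by$. An annihilation removes a dipole of length at most one. This loss is thus bounded by
\[
\left(\pa{\sum_j|\bb_j|}+\alpha\right)\delta^{-2}\ln L\lesssim\Lambda^{5/4}\delta^{-5}\ln L .
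\]

The gain cannot exceed the sum of the losses. Dividing by $\alpha$ gives $\av{|\bU|\mathbf 1_{\{s\le1/2\}}}\lesssim\Lambda^2\ln L/\delta$. With Eq.~(\ref{crowd}), this proves Eq.~(\ref{main2}).

The same estimates bound the energy at scales above $\ell$, measured by $\mathcal E=A^{-1}\int|\bU|^2$. Nash's inequality \cite{nash}, for a zero-mean field on a square torus, reads $\|\bU\|_2^2\le C\|\bU\|_1\|\nabla\bU\|_2$. Raising it to the power $2/3$ and applying H\"older's inequality gives
\begin{equation}
\av{\mathcal E^{2/3}}^{3/2}\lesssim L\av{|\bU|}\av{g^2}^{1/2}\lesssim\Lambda^{9/2}\,\frac{L\ln L}{\ell^3}.\label{nash}
\end{equation}
The FCW spectrum would require $\mathcal E\sim R^2/\ell^4$. For $L\sim R$, Eq.~(\ref{nash}) is smaller by a factor $\ell/R$, up to logarithms. By Markov's inequality, the probability that a snapshot holds the required energy tends to zero once $R/\ell$ dominates those logarithms. We have not bounded $\av{\mathcal E}$ itself, so in this range of $k$ our results concern typical flows and not the ensemble-mean spectrum.

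\subsubsection{Conclusions}
The renormalized pair equations have a first integral at every injection rate. It locates an injection-driven transition and gives the superfluid density exactly within that theory. Whether the many-body system has a sharp transition at the same point remains open. Equations (\ref{ac}) and (\ref{Kinf}) provide a prediction against which it can be tested.

The constant flux of pairs to small separations does not produce a $k^{-3}$ spectrum. In both the pair theory and the many-body model the spectrum is $k^{-1}$, over the ranges stated above. At strong injection the vortex density loses its power-law dependence on $R$, and the large-scale flow implied by the $k^{-3}$ law is absent from typical configurations.

The many-body bounds are asymptotic in the separation of scales at fixed temperature and friction. They require the stated control of $w$, and their constants grow with $\lambda$. They therefore do not conflict with the $k^{-5/3}$ range seen at very weak friction \cite{helbig}. Nor do they conflict with the decaying $k^{-3}$ cascade of Ref.~\cite{reeves17}, which starts from large like-sign clusters and lies at scales above the vortex spacing. They do show that this cascade should not be identified with the shrinking of randomly injected pairs. The two can be distinguished directly by measuring $S(k)/n$ from maps of vortex positions and signs.

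\end{document}
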